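\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{mdframed}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assume}{Assumption}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\setlist[enumerate]{label=$\rm{(\roman*)}$}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sB}{\mathbb{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Lag}{\mathcal{L}}
\newcommand{\bO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\DeclareMathOperator{\dom}{dom}

\title{Optimal separation of oracle complexities for sums, maxima and compositions of any number of smooth convex functions}
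\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this work, we study the minimization of $h(f_1,\dots,f_m)$ over a convex set of radius $R$, where each convex function $f_i$ has an $L_i$-Lipschitz gradient and its own first-order oracle. For every nondecreasing sublinear $h$, we show that the best worst-case error of a deterministic method which calls the $i$-th oracle $N_i$ times is $h(L_1R^2/N_1^2,\dots,L_mR^2/N_m^2)$, up to absolute constants. In particular, in a maximum every function needs only as many calls as if it were minimized alone. For a sum in which a call to $f_i$ costs $c_i$, the optimal total cost of reaching accuracy $\eps$ is of order $\sum_i c_i+\big(\sum_i(c_i^2L_i)^{1/3}\big)^{3/2}R/\sqrt{\eps}$. To the best of our knowledge, the optimal trade-off was previously known only for sums with a bounded number of terms or with equal constants. The upper bound comes from a single trajectory along which every function is sampled on its own clock, and it extends to functional constraints. The lower bound rests on the dyadic Carleson embedding theorem.
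\end{abstract}

\section{Introduction}

\subsection{Problem statement and motivation}

We consider the optimization problem
\begin{equation}\label{pb}
F_*:=\inf_{x\in X}F(x),\qquad F(x):=h\big(f(x)\big),\qquad f:=(f_1,\dots,f_m),
\end{equation}
where
\begin{equation}\label{hypo}
\begin{cases}
\sH \text{ is a real Hilbert space and } X\subseteq\sH \text{ is closed and convex};\\
x_0\in X \text{ and } \norm{x-x_0}\le R \text{ for every } x\in X;\\
f_i\colon\sH\to\R \text{ is convex and } \nabla f_i \text{ is $L_i$-Lipschitz continuous, with } L_i>0;\\
h\colon\R^m\to\R\cup\{+\infty\} \text{ is proper, convex, lower semicontinuous and nondecreasing}.
\end{cases}
\end{equation}
This model contains finite sums, finite maxima, worst-case weighted sums and convex programs with inequality constraints. The data $X$, $x_0$, $R$, $h$ and $L_i$ are known. The function $f_i$ is accessible only through its own oracle, which returns $(f_i(y),\nabla f_i(y))$ at a point $y$. A \emph{deterministic method} chooses each pair $(i,y)$, and finally its output in $X$, as a function of the previous answers. Only oracle calls are counted.

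For a single function, $N$ calls give an error of order $LR^2/N^2$, and this is optimal \cite{NY,Nes}. Several functions usually differ both in curvature and in the price of an evaluation, so it is wasteful to evaluate all of them at every iteration. The question we address is which budgets $(N_1,\dots,N_m)$ suffice for a given accuracy.

For sums of two terms, the answer is given by the gradient sliding methods of Lan \cite{Lan16} and of Lan and Ouyang \cite{LO}; see also \cite{Iva,KBBGS}. There each term is evaluated as often as if it stood alone. These methods use nested loops. Kovalev and Borodich \cite{KB} extended the nesting to any number of summands, with constants that grow exponentially in that number. A multi-timescale variant for nonsmooth distributed problems appears in \cite{ZJ}. On the other side, Woodworth and Srebro \cite{WS} proved that for $m$ summands with \emph{equal} constants no deterministic method improves on the accelerated gradient method applied to the whole sum. For many summands with unequal constants, these results leave the optimal trade-off undetermined.

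Less is known beyond sums. The optimal methods for heterogeneous sums and compositions in \cite{Gri,ZG}, for functional constraints in \cite{ZL,DLL}, and for simple bilevel problems in \cite{ZCXZ} evaluate all functions together. The least smooth function then dictates the number of calls to every oracle.

Our approach is related to the analysis by Bo\c{t} and Nguyen \cite{BN} of a primal-dual dynamical system with vanishing damping for a constraint $Ax=b$. Two features of that work have counterparts here. First, the constraint is imposed through the extrapolated point $x(t)+\theta t\dot x(t)$, so that the coupling terms cancel exactly in the derivative of the energy. Second, the energy is estimated for a whole family of test multipliers, and the multiplier is selected only once the terminal time is fixed. This is how they obtain the rate $\bO(1/t^2)$ for the feasibility measure. We apply the first idea to affine minorants of the $f_i$, and our energy estimate resembles the second. The cancellation holds on time intervals of any length, so each minorant can be renewed on its own clock. The free multiplier keeps the errors of the different functions apart.

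\subsection{Our contributions}

For positive integers $N_1,\dots,N_m$ we write
\begin{equation}\label{r}
r=r(N):=\left(\frac{L_1R^2}{N_1^2},\dots,\frac{L_mR^2}{N_m^2}\right).
\end{equation}
Let $h$ be real-valued and sublinear. We will construct a deterministic method which calls $f_i$ at most $N_i$ times and has error at most $335\,h(r)$ (Theorem \ref{thm:upper}). We will then show that every deterministic method with these budgets has error at least $10^{-7}h(r)$ on some quadratic instance of large dimension (Theorem \ref{thm:lower}). The constants depend neither on $m$, nor on $h$, nor on the ratios between the $L_i$ or the $N_i$.

Hence complete separation holds for maxima, and it fails for sums by a factor that we determine. We also obtain the optimal total cost for sums when the method may distribute its calls adaptively (Theorem \ref{thm:cost}). For inequality constraints we get complete separation up to one logarithmic factor (Corollary \ref{cor:con}).

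Several tools come from earlier work. The predicted query point, the projection of a fixed center onto a level set, and the gap reduction are those of Lan's accelerated prox-level method \cite{Lan15}. The half-space which summarizes past cuts goes back to \cite{Hau,BTN}. Level methods with outdated linearizations were studied in \cite{IMO}. What we add is one clock and one half-space per function. The lower bound uses a resisting oracle \cite{NY}, and it follows \cite{WS} in withholding a link of the hard instance from a function that has just been called. What we add there is a way of making all time scales hard at once, with a single norm budget.

\subsection{Notations and a preliminary result}

We denote by $\sB(x;R)$ the closed ball with center $x$ and radius $R$, by $P_C$ the projection onto a nonempty closed convex set $C$, and by $|I|$ the length of an interval $I$. The left limit of $v$ at $t$ is $v(t^-)$. Inequalities between vectors are understood componentwise. For all $x,y\in\sH$ it holds (see \cite[Theorem 2.1.5]{Nes})
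\begin{equation}\label{descent}
0\le f_i(x)-f_i(y)-\ip{\nabla f_i(y)}{x-y}\le\frac{L_i}{2}\norm{x-y}^2 .
\end{equation}

\section{The dynamical approach with individual clocks}

\subsection{Lagrangian formulation}

Let $h^*$ be the conjugate of $h$. Since $h$ is nondecreasing, $\dom h^*\subseteq\R^m_+$. By the Fenchel--Moreau theorem,
\begin{equation}\label{FM}
h(u)=\sup_{\mu\in\dom h^*}\big\{\ip{\mu}{u}-h^*(\mu)\big\}\qquad\forall u\in\R^m .
\end{equation}
The Lagrangian of \eqref{pb} is $\Lag(x,\mu):=\ip{\mu}{f(x)}-h^*(\mu)$. We will not need the existence of a saddle point.

\subsection{The dynamical system}

Fix a level $\tau\in\R$ and positive integers $N_1,\dots,N_m$. The \emph{clock} of $f_i$ is the set $\{k/N_i: 0\le k<N_i\}$. An \emph{event} is a time which belongs to at least one clock. We associate to \eqref{pb} the following system on $[0,1]$.

\begin{mdframed}
\begin{equation}\label{ds}\tag{IC}
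\begin{dcases}
x(t)+\frac t2\,\dot x(t)=v(t),\qquad v(t)=P_{C(t)}(x_0),\\
C(t)=\big\{z\in X: h\big(\ell(t,z)\big)\le\tau\big\}\cap D_1(t)\cap\dots\cap D_m(t).
\end{dcases}
\end{equation}
Here $\ell=(\ell_1,\dots,\ell_m)$. For $1\le k\le N_i$, $a:=(k-1)/N_i$, $b:=k/N_i$ and $t\in[a,b)$,
\begin{align*}
y_{i,k}&:=\frac{a^2}{b^2}\,x(a)+\Big(1-\frac{a^2}{b^2}\Big)v(a^-),\\
\ell_i(t,z)&:=f_i(y_{i,k})+\ip{\nabla f_i(y_{i,k})}{z-y_{i,k}},\\
D_i(t)&:=\big\{z\in\sH:\ip{z-v(a^-)}{x_0-v(a^-)}\le0\big\},
\end{align*}
with $x(0):=v(0^-):=x_0$. If $C(t)$ is empty, the system \emph{stops}.
\end{mdframed}

By the solution of the differential equation we mean
\begin{equation}\label{avg}
x(t)=\frac1{t^2}\int_0^t2s\,v(s)\,ds\in X\qquad(0<t\le1).
\end{equation}
The set $C(t)$ is closed and convex, and it changes only at events. Thus $v$ is piecewise constant, and \eqref{ds} is a finite algorithm. At each event it calls the oracles that are due and computes one projection. The point $y_{i,k}$ is the position that $x(b)$ would take if $v$ stopped moving just before time $a$. A run calls $f_i$ at most $N_i$ times, and the first call is at $y_{i,1}=x_0$.

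The next lemma controls the motion of $v$ on all clocks simultaneously. We set $\rho(t):=\norm{v(t)-x_0}^2$.

\begin{lem}\label{lem:geo}
The following statements are true:
\begin{enumerate}
\item if \eqref{ds} stops, then no $z\in X$ satisfies $F(z)\le\tau$;
\item if it does not stop, then $\rho$ is nondecreasing, $\rho\le R^2$, and for every $a$ in the clock of $f_i$ it holds
\begin{equation}\label{pyth}
\norm{v(t)-v(a^-)}^2\le\rho(t)-\rho(a^-)\qquad\forall t\in[a,a+1/N_i).
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $z\in X$ with $F(z)\le\tau$. We show by induction over the events that $z\in C(t)$. As $\ell(t,z)\le f(z)$ and $h$ is nondecreasing, we have $h(\ell(t,z))\le\tau$. Each $D_i(t)$ is either $\sH$, or is built from $v(a^-)=P_{C(t')}(x_0)$ for an earlier event $t'$. In the second case, the variational characterization of the projection gives $z\in C(t')\subseteq D_i(t)$.

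(ii) Since $v(t)\in D_i(t)$,
\[
\rho(t)=\rho(a^-)+\norm{v(t)-v(a^-)}^2+2\ip{v(t)-v(a^-)}{v(a^-)-x_0}\ge\rho(a^-)+\norm{v(t)-v(a^-)}^2 .
\]
This is \eqref{pyth}. Taking $t=a$ at each event shows that $\rho$ is nondecreasing. Finally, $v(t)\in X$ gives $\rho\le R^2$.
\end{proof}

\section{Upper complexity bounds}

\subsection{The energy function}

Suppose that \eqref{ds} does not stop, and put $\ell(1,\cdot):=f$. For $\mu\in\dom h^*$ we define the energy function
\[
\E_\mu(t):=t^2\Big(\ip{\mu}{\ell(t,x(t))}-h^*(\mu)-\tau\Big),\qquad 0<t\le1 .
\]
Notice that $\E_\mu(t)\to0$ as $t\downarrow0$ and that $\E_\mu(1)=\Lag(x(1),\mu)-\tau$.

\begin{lem}\label{lem:energy}
For every $\mu\in\dom h^*$ it holds
\[
\E_\mu(1)\le\sum_{i=1}^m\frac{\mu_iL_i}{2}\sum_{k=1}^{N_i}\frac{k^2}{N_i^2}\norm{x(k/N_i)-y_{i,k}}^2 .
\]
\end{lem}
\begin{proof}
Between events, $\ell(t,\cdot)$ is a fixed affine map. Hence
\[
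\frac{d}{dt}\Big(t^2\ell(t,x(t))\Big)=2t\,\ell\Big(t,x(t)+\frac t2\dot x(t)\Big)=2t\,\ell(t,v(t)).
\]
By \eqref{FM} and $v(t)\in C(t)$, this yields
\[
\dot\E_\mu(t)=2t\Big(\ip{\mu}{\ell(t,v(t))}-h^*(\mu)-\tau\Big)\le2t\Big(h\big(\ell(t,v(t))\big)-\tau\Big)\le0 .
\]
It remains to add up the jumps. The trajectory $x$ is continuous on $(0,1]$. At time $b=k/N_i$, the component $\ell_i$ changes from the linearization at $y_{i,k}$ to a function which does not exceed $f_i$. By \eqref{descent} and $\mu_i\ge0$, this raises $\E_\mu$ by at most $b^2\mu_i\frac{L_i}2\norm{x(b)-y_{i,k}}^2$.
\end{proof}

\begin{thm}\label{thm:level}
If \eqref{ds} stops, then $\tau\le F_*$. Otherwise, $x(1)\in X$ and
\begin{equation}\label{level}
h\big(f(x(1))-2r\big)\le\tau .
\end{equation}
\end{thm}
\begin{proof}
The first statement follows from Lemma \ref{lem:geo}(i). For the second, fix $i$ and $k$, and let $a=(k-1)/N_i$ and $b=k/N_i$. From \eqref{avg} we get
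\[
x(b)-y_{i,k}=\frac1{b^2}\int_a^b2s\,\big(v(s)-v(a^-)\big)\,ds .
\]
Since $(b^2-a^2)/b^2\le2/k$, Lemma \ref{lem:geo}(ii) gives
\begin{equation}\label{pred}
\norm{x(b)-y_{i,k}}\le\frac2k\sqrt{\rho(b^-)-\rho(a^-)} .
\end{equation}
For each fixed $i$, the increments of $\rho$ add up to at most $R^2$. Therefore Lemma \ref{lem:energy} yields
\[
\ip{\mu}{f(x(1))}-h^*(\mu)-\tau\le\sum_{i=1}^m\mu_i\frac{2L_iR^2}{N_i^2}=\ip{\mu}{2r}\qquad\forall\mu\in\dom h^* .
\]
The trajectory does not depend on $\mu$. We may thus take the supremum over $\mu$ at the terminal time, and \eqref{FM} gives \eqref{level}.
\end{proof}

\subsection{Rates for the objective function value and the feasibility measure}

For sublinear $h$, the search for the right level costs only a constant factor.

\begin{thm}\label{thm:upper}
Let $h$ be real-valued and sublinear, and let $N_1,\dots,N_m$ be positive integers. There is a deterministic method which calls $f_i$ at most $N_i$ times and returns $\bar x\in X$ with
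\[
F(\bar x)-F_*\le335\,h(r).
\]
\end{thm}
\begin{proof}
We call every oracle once at $x_0$ and reuse these answers in all runs of \eqref{ds}. Let $\bar x$ minimize $h(\ell(0,\cdot))$ over $X$, and let $\underline F$ be the minimal value. By \eqref{descent} and sublinearity,
\[
\underline F\le F_*\qquad\text{and}\qquad F(\bar x)\le\underline F+\tfrac12R^2h(L_1,\dots,L_m).
\]
If $h(r)=0$, then $h(L_1,\dots,L_m)=0$ and we are done. Otherwise, set
\[
q:=\frac{\sqrt3}2,\qquad s_j:=(1-q)q^j,\qquad\Delta_j:=\frac{8h(r)}{s_j^2}\qquad(j\ge-1),
\]
so that $\Delta_{j-1}=\frac34\Delta_j$. Choose $J\ge0$ with $\Delta_J\ge\frac12R^2h(L_1,\dots,L_m)$.

For $j=J,J-1,\dots,0$ we start from $\underline F\le F_*$ and $F(\bar x)\le\underline F+\Delta_j$. We run \eqref{ds} with the level $\tau:=\underline F+\Delta_j/2$ and the budgets $\lceil s_jN_i\rceil$. If the system stops, we replace $\underline F$ by $\tau$. If it does not, \eqref{level} and sublinearity give
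\[
F(x(1))\le\tau+\frac{2h(r)}{s_j^2}=\underline F+\frac34\Delta_j ,
\]
and we replace $\bar x$ by $x(1)$. In both cases $\underline F\le F_*$ and $F(\bar x)\le\underline F+\Delta_{j-1}$. The final error is at most $\Delta_{-1}=6h(r)/(1-q)^2\le335\,h(r)$.

Apart from the call at $x_0$, the number of calls to $f_i$ is at most
\[
\sum_{j=0}^J\big(\lceil s_jN_i\rceil-1\big)<N_i\sum_{j\ge0}s_j=N_i .
\]
Being an integer, it is at most $N_i-1$.
\end{proof}

We now turn to the convex program
\begin{equation}\label{con}
f_*:=\min\big\{f_1(x):x\in X,\ f_i(x)\le0\text{ for }i=2,\dots,m\big\},
\end{equation}
which we assume to be feasible. No constraint qualification is required.

\begin{cor}\label{cor:con}
Let $\eps_1,\dots,\eps_m>0$, and set
\[
\Delta:=2R\norm{\nabla f_1(x_0)}+\tfrac12L_1R^2,\qquad K:=1+\big\lceil\log_2(1+2\Delta/\eps_1)\big\rceil .
\]
There is a deterministic method which calls $f_i$ at most $1+2KR\sqrt{L_i/\eps_i}$ times and returns $\bar x\in X$ with
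\[
f_1(\bar x)\le f_*+\eps_1\qquad\text{and}\qquad f_i(\bar x)\le\eps_i\quad(i=2,\dots,m).
\]
If $f_*$ is known, one can take $K=1$.
\end{cor}
\begin{proof}
Let $h(u):=u_1$ if $u_2,\dots,u_m\le0$, and $h(u):=+\infty$ otherwise. Take $N_i:=\lceil2R\sqrt{L_i/\eps_i}\rceil$, so that $2r_i\le\eps_i/2$. A run with level $\tau\ge f_*$ does not stop. A run which does not stop gives $f_1(x(1))\le\tau+\eps_1/2$ and $f_i(x(1))\le\eps_i/2$ for $i\ge2$. This settles the case in which $f_*$ is known.

In general, \eqref{descent} shows that $f_*\in[a,a+\Delta]$, where $a:=f_1(x_0)-R\norm{\nabla f_1(x_0)}$. We run the system at the upper endpoint and then bisect $K-1$ times. The midpoint becomes the lower endpoint if the run stops, and the upper endpoint otherwise. The lower endpoint never exceeds $f_*$, so the final upper endpoint is at most $f_*+\eps_1/2$. We return the point obtained at that level.
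\end{proof}

\begin{rmk}
We compare these bounds with earlier ones.
\begin{itemize}
\item \emph{Maxima}: For $h(u)=\max_iu_i$, accuracy $\eps$ is reached with $\lceil19R\sqrt{L_i/\eps}\rceil$ calls to $f_i$, whatever the other functions are. The methods of \cite{Lan15,ZG} evaluate all components equally often.
\item \emph{Constraints}: In \cite{ZL,DLL,ZCXZ} all functions are evaluated together, so every count involves the constants of the other functions. In Corollary \ref{cor:con}, the count for $f_i$ involves no constant of another constraint and no Lagrange multiplier. A factor like $K$ also appears in \cite{DLL,ZCXZ}, and we do not claim that it is optimal.
\item \emph{Work per step}: The projection in \eqref{ds} is a subproblem of the kind used in \cite{Lan15,ZL,DLL}. If all $N_i$ are powers of two, a run has $\max_iN_i$ events and keeps at most $1+\log_2\max_iN_i$ distinct half-spaces.
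\item \emph{Weaker smoothness}: Suppose that \eqref{descent} holds on $X$ with subgradients and with the exponent $1+\nu_i$ in place of $2$, where $\nu_i\in[0,1]$. By \eqref{pred} and H\"older's inequality, the jumps caused by $f_i$ add up to at most $2\mu_ir_i$, where now $r_i:=L_iR^{1+\nu_i}N_i^{-(1+3\nu_i)/2}$. Since $(1+3\nu_i)/2\le2$, Theorems \ref{thm:level} and \ref{thm:upper} hold with this $r$.
\end{itemize}
\end{rmk}

\section{Matching lower complexity bounds}

The main case is $h(u)=\sum_iu_i$. Placing the $m$ functions on orthogonal subspaces does not suffice, because it divides the squared radius $R^2$ among them. We therefore let all functions act on the same directions, each at its own length scale. We work in the following setting throughout this section.

\begin{mdframed}
\begin{assume}\label{ass}
The space $\sH$ is infinite-dimensional, $x_0=0$ and $X=\sB(0;R)$. Oracle calls are allowed at all points of $\sH$.
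\end{assume}
\end{mdframed}

For a method with at most $T$ calls, the proofs use only $\dim\sH\ge2T+2$.

Let $N_1,\dots,N_m\ge1$ be real numbers. After relabeling, we may assume that $N_1\le\dots\le N_m$. Define
\[
\sigma:=\sum_{j=1}^m\frac{L_j}{N_j^2},\qquad w_j:=\frac{L_j}{\sigma N_j^2},\qquad W_j:=\sum_{k\ge j}w_k .
\]
Let $d_j$ be the largest integer power of $2$ which does not exceed $W_j/N_j$. Then $1\ge d_1\ge\dots\ge d_m$. We further set
\[
\omega_j:=L_jd_j^2,\qquad\beta_j:=\frac{\omega_j}{\sum_{k\ge j}\omega_k},\qquad\lambda_j:=d_j\min\{1,16\beta_j\}.
\]
We call the index $j$ \emph{light} if $16\beta_j<1$, and \emph{heavy} otherwise.

\begin{lem}\label{lem:par}
It holds $\sum_j\omega_j\ge\sigma/12$, and $\lambda_j\le192\,w_j/N_j$ for every $j$.
\end{lem}
\begin{proof}
By the choice of $d_j$, we have $\frac14\sigma w_jW_j^2\le\omega_j\le\sigma w_jW_j^2$. With $W_{m+1}:=0$, it holds $3w_kW_k^2\ge W_k^3-W_{k+1}^3$. Summation gives $\sum_{k\ge j}\omega_k\ge\sigma W_j^3/12$, and $j=1$ is the first claim. It also follows that $\beta_j\le12w_j/W_j$. Hence $\lambda_j\le16\beta_jd_j\le192\,w_j/N_j$.
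\end{proof}

\subsection{The resisting oracle}

Consider a deterministic method, and put $p_0:=0$. When its $t$-th call is $(j_t,y_t)$, we do the following:
\begin{itemize}
\item we choose a unit vector $e_t$ orthogonal to $y_1,\dots,y_t$ and to $e_1,\dots,e_{t-1}$;
\item we set $p_t:=p_{t-1}+\lambda_{j_t}$ and create the \emph{cell} $Q_t:=[p_{t-1},p_t)$;
\item if $j_t$ is light, we declare the point $p_{t-1}$ a \emph{mark} of $j_t$.
\end{itemize}
When the method returns $\bar x$ after $T$ calls, we choose a unit vector $e_{T+1}$ orthogonal to $\bar x$, to $y_1,\dots,y_T$ and to $e_1,\dots,e_T$.

Let $\kappa:=R/\sqrt{193}$. To every $x\in\sH$ we associate the step function
\[
\psi_x(s):=\begin{dcases}
0,&s<0,\\
1-\frac{\ip{x}{e_t}}{\kappa\sqrt{|Q_t|}},&s\in Q_t,\ 1\le t\le T,\\
1-\frac{\ip{x}{e_{T+1}}}{\kappa},&s\ge p_T .
\end{dcases}
\]
For a function $\psi$ on $\R$ we write $\delta_j\psi(s):=\psi(s+d_j)-\psi(s)$. The hard instance is
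\begin{equation}\label{hard}
f_j(x):=\frac{L_j\kappa^2}{8}\int_{\Gamma_j}\big(\delta_j\psi_x(s)\big)^2ds,\qquad
\Gamma_j:=\big\{s\in\R:(s,s+d_j]\text{ contains no mark of }j\big\}.
\end{equation}
The next lemma shows, in particular, that every call can be answered at the time it is made.

\begin{lem}\label{lem:oracle}
The following statements are true:
\begin{enumerate}
\item each $f_j$ is a nonnegative convex quadratic function with $L_j$-Lipschitz gradient;
\item $f_{j_t}(y_t)$ and $\nabla f_{j_t}(y_t)$ depend only on $y_t$ and on the vectors, cells and marks created in the first $t$ steps;
\item if $p_T\le192$, then there is $x_*\in X$ with $f_j(x_*)=0$ for every $j$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The map $x\mapsto\psi_x(s)$ is affine, so $f_j$ is a convex quadratic. For $z\in\sH$ let $\varphi:=\kappa(\psi_0-\psi_z)$. This function is constant on $[p_T,+\infty)$, and
\[
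\int_{-\infty}^{p_T+1}\varphi(s)^2ds=\sum_{t=1}^{T+1}\ip{z}{e_t}^2\le\norm z^2 .
\]
As $d_j\le1$, the second derivative of $f_j$ in the direction $z$ satisfies
\[
\frac{L_j}4\int_{\Gamma_j}(\delta_j\varphi)^2ds\le\frac{L_j}2\int_{-\infty}^{p_T}\big(\varphi(s+d_j)^2+\varphi(s)^2\big)ds\le L_j\norm z^2 .
\]

(ii) Let $j:=j_t$. The vectors $e_t,e_{t+1},\dots$ are orthogonal to $y_t$, so $\psi_{y_t}=1$ on $[p_{t-1},+\infty)$. Thus $\delta_j\psi_{y_t}(s)=0$ for $s\ge p_{t-1}$, and these $s$ contribute neither to the value nor to the gradient.

Now let $s<p_{t-1}$. If $j$ is heavy, then $\Gamma_j=\R$ and $s+d_j<p_{t-1}+d_j=p_t$. If $j$ is light, then $p_{t-1}$ is a mark of $j$, so $s\in\Gamma_j$ forces $s+d_j<p_{t-1}$. Later marks lie to the right of $p_{t-1}$ and do not affect whether $s\in\Gamma_j$. In both cases only $Q_1,\dots,Q_t$, $e_1,\dots,e_t$ and the existing marks are involved.

(iii) Take $x_*:=\kappa\big(\sum_{t=1}^T\sqrt{|Q_t|}\,e_t+e_{T+1}\big)$. Then $\psi_{x_*}=0$ and $\norm{x_*}^2=\kappa^2(p_T+1)\le R^2$.
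\end{proof}

\subsection{The effect of the marks}

A method could try to place the marks of many functions close together and let $\psi_{\bar x}$ rise there. The following estimate shows that it gains at most a factor of two, whatever the order of its calls.

\begin{prop}\label{prop:marks}
Let $\psi\colon\R\to\R$ be a step function with finitely many steps. Then
\[
\sum_{j=1}^mL_j\int_{\Gamma_j}(\delta_j\psi)^2ds\ge\frac12\sum_{j=1}^mL_j\int_\R(\delta_j\psi)^2ds .
\]
\end{prop}
\begin{proof}
Fix $\theta\in[0,1)$. Let $\mathcal D_\theta$ be the family of the intervals $\theta+\big(a2^{-n},(a+1)2^{-n}\big]$ with integers $a$ and $n\ge0$. For $I=(s,s']\in\mathcal D_\theta$ put $g_I:=(\psi(s')-\psi(s))/|I|$. Define
\[
E_j(\theta):=\sum_{|I|=d_j}|I|\,g_I^2,\qquad
M_j(\theta):=\sum_{\substack{|I|=d_j\\ I\text{ contains a mark of }j}}|I|\,g_I^2 .
\]
Since $1/d_j$ is an integer, integration with respect to $\theta$ gives
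\[
\int_0^1\omega_jE_j(\theta)\,d\theta=L_j\int_\R(\delta_j\psi)^2ds,\qquad
\int_0^1\omega_jM_j(\theta)\,d\theta=L_j\int_{\R\setminus\Gamma_j}(\delta_j\psi)^2ds .
\]
It is therefore enough to prove, for every $\theta$, that
\begin{equation}\label{goal}
\sum_{j=1}^m\omega_jM_j(\theta)\le\frac12\sum_{k=1}^m\omega_kE_k(\theta).
\end{equation}

For $I\in\mathcal D_\theta$ let
\[
\alpha_I:=|I|\sum\big\{\beta_j: d_j=|I|\text{ and $I$ contains a mark of $j$}\big\}.
\]
Fix $I_0\in\mathcal D_\theta$. The sum $\sum_{I\subseteq I_0}\alpha_I$ is at most the sum of $\beta_jd_j$ over all marks in $I_0$ whose index $j$ satisfies $d_j\le|I_0|$. Only light indices have marks. Hence each such mark is the left endpoint of a cell of length $\lambda_j=16\beta_jd_j\le|I_0|$. These cells are disjoint and lie in an interval of length $2|I_0|$. Consequently,
\begin{equation}\label{carl}
\sum_{I\subseteq I_0}\alpha_I\le\frac18|I_0| .
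\end{equation}

Now fix $k$, and let $g$ be the function which equals $g_I$ on each $I\in\mathcal D_\theta$ of length $d_k$. Then $\int g^2=E_k(\theta)$. By telescoping, $g_I$ is the mean of $g$ over $I$ whenever $|I|\ge d_k$. Since $d_j\ge d_k$ for $j\le k$, Lemma \ref{lem:carleson} and \eqref{carl} yield
\[
\sum_{j\le k}\beta_jM_j(\theta)\le\sum_{|I|\ge d_k}\alpha_Ig_I^2\le\frac12E_k(\theta).
\]
We multiply this by $\omega_k$ and sum over $k$. The coefficient of $M_j(\theta)$ becomes $\beta_j\sum_{k\ge j}\omega_k=\omega_j$, which proves \eqref{goal}.
\end{proof}

The next statement needs only a weighted bound on the numbers of calls. It thus covers methods which distribute their calls adaptively.

\begin{prop}\label{prop:sum}
Consider a deterministic method whose numbers of calls $n_1,\dots,n_m$ satisfy, on every instance,
\begin{equation}\label{budget}
\sum_{j=1}^m w_j\frac{n_j}{N_j}\le1 .
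\end{equation}
Then there are nonnegative convex quadratic functions $f_j$ with $L_j$-Lipschitz gradients and a common zero in $X$ such that the output $\bar x$ satisfies
\[
\sum_{j=1}^mf_j(\bar x)\ge10^{-7}\sum_{j=1}^m\frac{L_jR^2}{N_j^2}.
\]
\end{prop}
\begin{proof}
We answer the calls as in Lemma \ref{lem:oracle}(ii). If the construction is ended after any number of steps, it gives an admissible instance which is consistent with all answers so far. Hence \eqref{budget} applies, and the method returns some $\bar x$ after finitely many calls. By Lemma \ref{lem:par},
\[
p_T=\sum_jn_j\lambda_j\le192 ,
\]
so the functions \eqref{hard} have a common zero in $X$.

The function $\psi:=\psi_{\bar x}$ equals $0$ on $(-\infty,0)$. It equals $1$ on $[p_T,+\infty)$, because $\ip{\bar x}{e_{T+1}}=0$. Thus $\delta_j\psi$ has integral $d_j$ and vanishes outside $[-d_j,p_T)$, an interval of length at most $193$. By the Cauchy--Schwarz inequality, $\int_\R(\delta_j\psi)^2ds\ge d_j^2/193$. Proposition \ref{prop:marks} and Lemma \ref{lem:par} now give
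\[
\sum_{j=1}^mf_j(\bar x)\ge\frac{\kappa^2}{16\cdot193}\sum_{j=1}^m\omega_j\ge\frac{\sigma R^2}{192\cdot193^2}\ge10^{-7}\sigma R^2 .\qedhere
\]
\end{proof}

\subsection{The optimal error and the optimal total cost}

We can now show that Theorem \ref{thm:upper} is sharp for every outer function which it covers.

\begin{thm}\label{thm:lower}
Let $h$ be real-valued and sublinear, and let $N_1,\dots,N_m$ be positive integers. For every deterministic method which calls $f_i$ at most $N_i$ times, there is an instance of \eqref{pb} with quadratic $f_i$ on which its output satisfies
\[
F(\bar x)-F_*\ge10^{-7}h(r).
\]
\end{thm}
\begin{proof}
We may assume that $h(r)>0$. Choose $\mu\in\partial h(r)$. Then $\mu\ge0$, $\ip{\mu}{r}=h(r)$ and $h\ge\ip{\mu}{\cdot}$. Put $f_i:=0$ whenever $\mu_i=0$. For the other indices, a call to $f_i$ is equivalent to a call to $\mu_if_i$. We apply Proposition \ref{prop:sum} to these functions, with the constants $\mu_iL_i$. Condition \eqref{budget} holds because $n_i\le N_i$. We obtain $F(\bar x)\ge\ip{\mu}{f(\bar x)}\ge10^{-7}\ip{\mu}{r}$. The common zero gives $F_*\le h(0)=0$.
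\end{proof}

\begin{thm}\label{thm:cost}
Let $F=f_1+\dots+f_m$, let a call to $f_i$ cost $c_i>0$, and let $\eps>0$. The smallest worst-case total cost of a deterministic method which guarantees $F(\bar x)-F_*\le\eps$ is, up to absolute constant factors,
\[
\sum_{i=1}^mc_i+\left(\sum_{i=1}^m\big(c_i^2L_i\big)^{1/3}\right)^{3/2}\frac{R}{\sqrt\eps}.
\]
\end{thm}
\begin{proof}
Write $S:=\sum_i(c_i^2L_i)^{1/3}$. For $B>0$ define $\widehat N_i(B):=B\,(L_i/c_i)^{1/3}/S$. Then
\begin{equation}\label{alloc}
\sum_{i=1}^mc_i\widehat N_i(B)=B\qquad\text{and}\qquad\frac{L_i}{\widehat N_i(B)^2}=\frac{S^3}{B^3}\,c_i\widehat N_i(B).
\end{equation}
With $N_i:=\lceil\widehat N_i(B)\rceil$, Theorem \ref{thm:upper} gives an error of at most $335S^3R^2/B^2$ at a cost of at most $B+\sum_ic_i$. The choice $B:=\sqrt{335}\,S^{3/2}R/\sqrt\eps$ proves the upper bound.

Conversely, consider a method with worst-case cost $B$ which guarantees accuracy $\eps$. On the instance $f=0$ it must call every oracle. Otherwise we could replace an uncalled function by a linear one for which the output has error greater than $\eps$. Hence $B\ge\sum_ic_i$.

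Set $N_i:=\widehat N_i(2B)$ and $A:=\{i:N_i\ge1\}$, and put $f_i:=0$ for $i\notin A$. By \eqref{alloc},
\[
\sum_{i\in A}c_iN_i\ge2B-\sum_{i\notin A}c_i\ge B .
\]
For the family indexed by $A$, the second identity in \eqref{alloc} gives
\[
\sigma\ge\frac{S^3}{8B^2}\qquad\text{and}\qquad\frac{w_i}{N_i}=\frac{c_i}{\sum_{k\in A}c_kN_k}\le\frac{c_i}{B}.
\]
Thus \eqref{budget} holds, and Proposition \ref{prop:sum} yields $\eps\ge10^{-7}S^3R^2/(8B^2)$. Together with $B\ge\sum_ic_i$, this is the lower bound.
\end{proof}

\begin{rmk}
We close with some particular cases.

For $m=1$ we recover the classical rate $LR^2/N^2$. For a sum of two terms we recover the bounds of accelerated gradient sliding \cite{LO}. For unit costs and $L_i=L/m$, Theorem \ref{thm:cost} gives the order $m+mR\sqrt{L/\eps}$, in agreement with \cite{WS}.

For unit costs and general constants, the factor $m(\sum_iL_i)^{1/2}$ of the accelerated gradient method is replaced by $(\sum_iL_i^{1/3})^{3/2}$. By H\"older's inequality the latter is never larger. It is smaller by a factor close to $m$ when one constant strongly dominates.

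Suppose that a method calls every summand at most $CR\sqrt{L_i/\eps}$ times, where these numbers are at least $1$. By Theorem \ref{thm:lower}, accuracy $\eps$ requires $C$ to be at least of order $\sqrt m$, however far apart the $L_i$ are. By Theorem \ref{thm:upper}, this order suffices. So the exponential dependence on $m$ in \cite{KB} can be replaced by $\sqrt m$ for problem \eqref{pb}, and by nothing smaller. For maxima, no dependence on $m$ is needed.

Finally, our lower bounds concern deterministic methods, smooth functions and large dimension. Randomization is known to help for sums \cite{WS}. We do not determine the randomized trade-off for general $h$, nor the exact trade-off for sums of nonsmooth terms.
\end{rmk}

\appendix
\section{Appendix}

The following is the dyadic Carleson embedding theorem (see, for instance, \cite{NTV}), which was used in Proposition \ref{prop:marks}. We include its standard proof.

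\begin{lem}\label{lem:carleson}
Let $A\ge0$, and let $(\alpha_I)_{I\in\mathcal D_\theta}$ be nonnegative numbers with $\sum_{I\subseteq I_0}\alpha_I\le A|I_0|$ for every $I_0\in\mathcal D_\theta$. Let $g\in L^2(\R)$, and let $g_I$ be its mean over $I$. Then
\[
\sum_{I\in\mathcal D_\theta}\alpha_Ig_I^2\le4A\int_\R g^2 .
\]
\end{lem}
\begin{proof}
Let $g^\sharp(s):=\sup\{|g_I|:s\in I\in\mathcal D_\theta\}$ and $\eta>0$. Every $I$ with $g_I^2>\eta$ is contained in a maximal interval with this property. The maximal intervals are disjoint, and their union is $\{(g^\sharp)^2>\eta\}$. Hence $\sum_{g_I^2>\eta}\alpha_I$ is at most $A$ times the measure of this set. Integration over $\eta$ gives $\sum_I\alpha_Ig_I^2\le A\int(g^\sharp)^2$. Doob's maximal inequality, applied on each interval of length $1$ in $\mathcal D_\theta$, gives $\int(g^\sharp)^2\le4\int g^2$.
\end{proof}

\end{document}
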